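# A direct proof of strong normalization for the Δ-framework

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the strong normalization theorem for the Δ-framework, $\mathrm{LF}_\Delta$, a dependent type theory with strong intersection, strong union and relevant implication. Termination follows from one definition and two lemmas, with no translation into another calculus, and holds for a more liberal reduction than the original one. We also prove the second half of the theorem: every strongly normalizing pure λ-term is the essence of a well-typed term. Finally, we determine what follows for decidability.

## 1 Introduction

This paper reproves the strong normalization theorem of Honsell, Liquori, Stolze and Scagnetto [1, Theorem 4], on which the metatheory of their Δ-framework rests. The framework extends the Edinburgh Logical Framework LF [2] with *proof-functional* connectives. Their rules inspect the *essence* of a proof, that is, the pure λ-term left when its decorations are erased.

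Termination depends neither on essences nor on the objects occurring in types. We therefore interpret each family as a set of objects by looking only at its connectives. One induction then treats kinds, families and objects together, including redexes in annotations.

Honsell et al. translate $\mathrm{LF}_\Delta$ into the intersection and union type assignment system $\mathcal B$ of [3]. They use two forgetful maps, five lemmas about these maps, and the normalization theorem for $\mathcal B$. Their simulation lemma is stated for β-steps only and does not extend to projections (Section 3). We know of no other proof for the full system. Ours needs no encoding of annotations, no simulation and no imported normalization theorem.

Liquori and Stolze [4] already discard the conditions on essences, in order to embed the Δ-calculus into the simply typed calculus with pairs. That calculus has neither unions nor dependent types. Luo [5] gives a direct proof for Martin-Löf's logical framework, by means of an auxiliary system of arities, saturated sets and an extra reduction on kinds. The idea of forgetting dependencies goes back to [2].

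Our tools are classical. The method is Tait's [6]. We define reducibility by the introduction forms that a term can reach, following Prawitz [7] and Dowek and Werner [8]. The second half of the theorem is a Church-style form of a result of Pottinger [9], for which [1] outlines an induction. We prove it by the induction of van Raamsdonk and Severi [10] (see also Kikuchi [11]), carried out in a variant of Engeler's graph model [12].

**Synopsis.** Section 2 recalls the system and states the theorem, whose whole proof is in Sections 2.1 and 2.2. Section 2.3 turns to decidability, where the statement in [1] needs a correction; those proofs are in the Appendix. Section 3 gives examples, and Section 4 discusses implementation and future work.

## 2 The Δ-framework: normalization without translation

We identify α-convertible expressions and let $i$ range over $\{l,r\}$. Kinds, families and objects are

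$$
\begin{aligned}
K&::=\mathsf{Type}\mid \Pi x{:}\sigma.K\\
\sigma,\tau,\rho&::=a\mid \Pi x{:}\sigma.\tau\mid \sigma\,\Delta\mid \sigma\to^r\tau\mid\sigma\cap\tau\mid\sigma\cup\tau\\
\Delta&::=c\mid x\mid\lambda x{:}\sigma.\Delta\mid\Delta\,\Delta\mid\lambda^r x{:}\sigma.\Delta\mid\Delta\cdot\Delta\mid\langle\Delta,\Delta\rangle\mid[\Delta,\Delta]\mid pr_i\,\Delta\mid in_i^\sigma\Delta .
\end{aligned}
$$

The dot is relevant application, and $\sigma\to\tau$ is a non-dependent product. We often omit the annotation of an injection.

The essence ${\wr}\Delta{\wr}$ erases annotations, projections and injections, and turns $\lambda^r$ into $\lambda$. It keeps the first component of a pair or co-pair, and sends $\Delta_1\cdot\Delta_2$ to ${\wr}\Delta_2{\wr}$.

The root contractions are

$$
\begin{aligned}
(\lambda x{:}\sigma.B)\,U&\mapsto B[U/x], & pr_i\langle U_l,U_r\rangle&\mapsto U_i,\\
(\lambda^r x{:}\sigma.B)\cdot U&\mapsto B[U/x], & [F_l,F_r]\,(in_i\,U)&\mapsto F_i\,U .
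\end{aligned}
$$

*Free reduction* $\rightsquigarrow$ contracts one redex anywhere, annotations included. A *reduct* is the result of zero or more free steps, and $\mathrm{SN}$ is the set of expressions with no infinite free reduction.

The reduction $\to_\Delta$ of [1] differs only inside pairs and co-pairs, where both components must take a step and the results must have identical essences. Thus **each $\to_\Delta$-step is a nonempty sequence of free steps**. The equivalence generated by $\to_\Delta$ is $=_\Delta$.

Fix a signature $\Sigma$. A context $\Gamma,x{:}\sigma$ is valid if $\vdash\Gamma$, $\Gamma\vdash\sigma:\mathsf{Type}$ and $x$ is new. The rules for objects are as follows.

| Rule | Premises | Conclusion |
|---|---|---|
| Var, Const | $\vdash\Gamma$; $h{:}\sigma$ in $\Gamma$ or $\Sigma$ | $\Gamma\vdash h:\sigma$ |
| $\Pi I$ | $\Gamma,x{:}\sigma\vdash B:\tau$ | $\Gamma\vdash\lambda x{:}\sigma.B:\Pi x{:}\sigma.\tau$ |
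| $\Pi E$ | $\Gamma\vdash\Delta:\Pi x{:}\sigma.\tau$; $\Gamma\vdash U:\sigma$ | $\Gamma\vdash\Delta\,U:\tau[U/x]$ |
| $\to^r I$ | $\Gamma,x{:}\sigma\vdash B:\tau$; ${\wr}B{\wr}=_\eta x$ | $\Gamma\vdash\lambda^r x{:}\sigma.B:\sigma\to^r\tau$ |
| $\to^r E$ | $\Gamma\vdash\Delta:\sigma\to^r\tau$; $\Gamma\vdash U:\sigma$ | $\Gamma\vdash\Delta\cdot U:\tau$ |
| $\cap I$ | $\Gamma\vdash\Delta_i:\sigma_i$ for both $i$; ${\wr}\Delta_l{\wr}=_\eta{\wr}\Delta_r{\wr}$ | $\Gamma\vdash\langle\Delta_l,\Delta_r\rangle:\sigma_l\cap\sigma_r$ |
| $\cap E$ | $\Gamma\vdash\Delta:\sigma_l\cap\sigma_r$ | $\Gamma\vdash pr_i\,\Delta:\sigma_i$ |
| $\cup I$ | $\Gamma\vdash\Delta:\sigma_i$; $\Gamma\vdash\sigma_l\cup\sigma_r:\mathsf{Type}$ | $\Gamma\vdash in_i\,\Delta:\sigma_l\cup\sigma_r$ |
| $\cup E$ | $\Gamma\vdash\Delta_i:\Pi y{:}\sigma_i.\rho[in_i\,y/x]$ for both $i$; ${\wr}\Delta_l{\wr}=_\eta{\wr}\Delta_r{\wr}$; $\Gamma,x{:}\sigma_l\cup\sigma_r\vdash\rho:\mathsf{Type}$ | $\Gamma\vdash[\Delta_l,\Delta_r]:\Pi x{:}\sigma_l\cup\sigma_r.\rho$ |
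| Conv | $\Gamma\vdash\Delta:\sigma$; $\Gamma\vdash\tau:\mathsf{Type}$; $\sigma=_\Delta\tau$ | $\Gamma\vdash\Delta:\tau$ |

In $\cup I$ and $\cup E$, an injection is annotated with the other summand.

Kinds and families have the rules of LF, without family abstraction. So $\mathsf{Type}$ and family constants require $\vdash\Gamma$, a product requires its body to be well formed in $\Gamma,x{:}\sigma$, and there are rules for application and conversion. The connectives $\to^r,\cap,\cup$ form a type from two types.

**Theorem 1 (Strong normalization).**

1. If $\Gamma\vdash K$, $\Gamma\vdash\sigma:K$ or $\Gamma\vdash\Delta:\sigma$, then $K$, $\sigma$ or $\Delta$, respectively, is strongly normalizing for $\rightsquigarrow$, and hence for $\to_\Delta$.
2. For every strongly normalizing pure λ-term $M$ there is a derivable judgment $\Gamma\vdash\Delta:\tau$ with ${\wr}\Delta{\wr}\equiv M$. The signature $o{:}\mathsf{Type}$ suffices.

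### 2.1 Relating $\mathrm{LF}_\Delta$ to reducibility

**Definition 2 (Reducible objects).** By recursion on $\sigma$, let $[\![\sigma]\!]$ be the set of objects in $\mathrm{SN}$, typed or not, all of whose reducts $V$ pass the test for $\sigma$:

| $\sigma$ | Test on $V$ |
|---|---|
| $a$ or $\rho\,\Delta$ | none |
| $\Pi x{:}\rho.\tau$ | if $U\in[\![\rho]\!]$ and $V\,U\mapsto R$, then $R\in[\![\tau]\!]$ |
| $\rho\to^r\tau$ | if $U\in[\![\rho]\!]$ and $V\cdot U\mapsto R$, then $R\in[\![\tau]\!]$ |
| $\sigma_l\cap\sigma_r$ | if $V\equiv\langle U_l,U_r\rangle$, then $U_i\in[\![\sigma_i]\!]$ for both $i$ |
| $\sigma_l\cup\sigma_r$ | if $V\equiv in_i\,U$, then $U\in[\![\sigma_i]\!]$ |

Three facts can be read off the definition.

- **(R1)** $[\![\sigma]\!]$ is contained in $\mathrm{SN}$ and closed under reduction.
- **(R2)** Variables, constants, projections and applications of either sort pass every test vacuously. In particular, variables and constants belong to every $[\![\sigma]\!]$.
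- **(R3)** $[\![\sigma[U/x]]\!]=[\![\sigma]\!]$, and $\sigma=_\Delta\tau$ implies $[\![\sigma]\!]=[\![\tau]\!]$. Indeed, substitution and reduction change only the objects inside a family, and the definition ignores these.

**Lemma 3 (Eliminations).** Let $U\in[\![\sigma]\!]$.

1. If $\Delta\in[\![\Pi x{:}\sigma.\tau]\!]$, then $\Delta\,U\in[\![\tau]\!]$.
2. If $\Delta\in[\![\sigma\to^r\tau]\!]$, then $\Delta\cdot U\in[\![\tau]\!]$.
3. If $\Delta\in[\![\sigma_l\cap\sigma_r]\!]$, then $pr_i\,\Delta\in[\![\sigma_i]\!]$.

*Proof.* Consider a reduction sequence from the object in question. If it has no root step, it is finite because $\Delta,U\in\mathrm{SN}$. Up to its first root step, if there is one, its terms pass every test by (R2).

That first root step is $V\,U'\mapsto R$, $V\cdot U'\mapsto R$ or $pr_i\,V\mapsto R$, where $V$ is a reduct of $\Delta$, and $U'\in[\![\sigma]\!]$ by (R1). The test passed by $V$ says exactly that $R$ belongs to the target set. So the rest of the sequence is finite, and its terms pass the target's test. ∎

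A simultaneous substitution $\theta$ *satisfies* $\Gamma$ if $x\theta\in[\![\sigma]\!]$ for each $x{:}\sigma$ in $\Gamma$.

**Lemma 4 (Soundness).** Let $\theta$ satisfy $\Gamma$. If $\Gamma\vdash K$, then $K\theta\in\mathrm{SN}$. If $\Gamma\vdash\sigma:K$, then $\sigma\theta\in\mathrm{SN}$. If $\Gamma\vdash\Delta:\sigma$, then $\Delta\theta\in[\![\sigma]\!]$.

*Proof.* We use induction on the height of the derivation, for all $\theta$. Variables are covered by the hypothesis, constants and $\mathsf{Type}$ are immediate, and conversion follows from (R3). The rules $\Pi E$, $\to^r E$ and $\cap E$ follow from Lemma 3 and (R3).

In every other rule, the subject is a kind, a family, an abstraction, a pair, a co-pair or an injection. Such an expression reduces only within its immediate subexpressions, so it is in $\mathrm{SN}$ as soon as they are. After applying $\theta$, the induction hypothesis gives this for all of them, with two points to check.

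- The annotation of an injection is part of the family in the second premise of $\cup I$.
- Suppose the subject binds $x{:}\sigma$ in a body $B$. Write $\theta_U$ for $\theta$ modified to send $x$ to $U$; it satisfies $\Gamma,x{:}\sigma$ whenever $U\in[\![\sigma]\!]$. The substituted body is $B\theta_w$ for a fresh variable $w$, and it is in $\mathrm{SN}$ by (R2) and induction. Moreover, the derivation of the premise contains one of $\Gamma\vdash\sigma:\mathsf{Type}$. To find it, follow premises whose context extends $\Gamma,x{:}\sigma$ up to the rule that declares $x$. Hence $\sigma\theta\in\mathrm{SN}$.

This settles kinds and families. For objects, it remains to check the tests.

*Pairs and injections.* The components of a reduct are reducts of the original components. They lie in the required sets by induction and (R1).

*Abstractions of either sort.* A reduct binds $w$ in a reduct $B'$ of $B\theta_w$. Applied to $U\in[\![\sigma]\!]$, it contracts to $B'[U/w]$. This is a reduct of $(B\theta_w)[U/w]\equiv B\theta_U$, so it lies in $[\![\tau]\!]$ by induction and (R1).

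*Co-pairs.* A reduct is $[F_l,F_r]$, with $F_i\in[\![\Pi y{:}\sigma_i.\rho]\!]$ by induction, (R1) and (R3). Suppose $U\in[\![\sigma_l\cup\sigma_r]\!]$ and $[F_l,F_r]\,U\mapsto R$. Then $U\equiv in_i\,W$ with $W\in[\![\sigma_i]\!]$, and $R\equiv F_i\,W\in[\![\rho]\!]$ by Lemma 3. ∎

*Proof of Theorem 1(1).* By (R2), the identity substitution satisfies every context. Apply Lemma 4 and (R1). ∎

### 2.2 Relating $\mathrm{LF}_\Delta$ to the pure λ-calculus

Let $\mathbb T$ be the set of types built from $o$ by $\to$ and $\cap$. The letter $S$ ranges over *nonempty finite* subsets of $\mathbb T$, and $\bigcap S$ is the intersection type of the members of $S$, in some fixed order and bracketing. For a map $e$ from variables to subsets of $\mathbb T$, put

$$
\begin{aligned}
T_e(x)&=e(x),\\
T_e(\lambda x.M)&=\{\textstyle\bigcap S\to\tau\mid \tau\in T_{e[x:=S]}(M)\},\\
T_e(MN)&=\{\tau\mid \textstyle\bigcap S\to\tau\in T_e(M)\text{ for some }S\subseteq T_e(N)\}.
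\end{aligned}
$$

Structural induction on $M$ gives the following facts.

- **(T1)** $T_e(M)$ depends only on the values of $e$ at the free variables of $M$, and is monotone in them.
- **(T2)** If $\tau\in T_{e[x:=X]}(M)$ and $X\neq\emptyset$, then $\tau\in T_{e[x:=S]}(M)$ for some $S\subseteq X$. For an application, take the union of the finitely many sets given by induction and use (T1).
- **(T3)** $T_e(M[Q/x])=T_{e[x:=T_e(Q)]}(M)$.

By (T3), (T2) and the last two defining clauses,

$$T_e(Q)\ne\emptyset\quad\Longrightarrow\quad T_e(P[Q/x])\subseteq T_e((\lambda x.P)\,Q).\tag{$*$}$$

**Lemma 5 (Annotation).** Let $\tau\in T_e(M)$. Suppose that, for each free variable $x$ of $M$, the set $e(x)$ is finite and nonempty and the valid context $\Gamma$ declares $x{:}\bigcap e(x)$. Then $\Gamma\vdash\Delta:\tau$ for some $\Delta$ with ${\wr}\Delta{\wr}\equiv M$.

*Proof.* We use induction on $M$. For a variable, apply projections. For an abstraction, use the induction hypothesis in $\Gamma,x{:}\bigcap S$, then $\Pi I$.

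For an application $PN$, induction gives an object of type $\bigcap S\to\tau$ with essence $P$. For each $\sigma\in S$, it also gives an object of type $\sigma$ with essence $N$. These essences are identical, so $\cap I$ combines the latter objects into one of type $\bigcap S$ with essence $N$. Conclude by $\Pi E$. ∎

*Proof of Theorem 1(2).* Let $e(x)=\mathbb T$ for every $x$. We show that $T_e(M)\neq\emptyset$, by induction on the length of the longest reduction from $M$ and then on the size of $M$.

- If $M\equiv xN_1\cdots N_n$, choose $\sigma_j\in T_e(N_j)$. Since $\sigma_1\to\cdots\to\sigma_n\to o\in e(x)$, we have $o\in T_e(M)$.
- If $M\equiv\lambda x.P$, choose $\tau\in T_e(P)$. By (T2), some $\bigcap S\to\tau$ lies in $T_e(M)$.
- If $M\equiv(\lambda x.P)\,QN_1\cdots N_n$, both $T_e(Q)$ and $T_e(P[Q/x]N_1\cdots N_n)$ are nonempty. The second set is contained in $T_e(M)$, by $(*)$ and monotonicity of the application clause.

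Now choose $\tau\in T_e(M)$, make $e$ finite at each free variable in turn by (T2), and apply Lemma 5. ∎

### 2.3 Decidability

In [1], normalization leads to the claim that all judgments are decidable. That argument also uses unicity of types and confluence of $\to_\Delta$, and both fail for the rules as printed (Section 3). The following is proved in the Appendix.

**Theorem 6 (Decidability).**

1. The relation $=_\Delta$ is decidable on well-typed expressions.
2. With the rules as printed, there is a signature in which $\Gamma\vdash\Delta:\sigma$ is undecidable.
3. All judgments are decidable in the variant where co-pairs and relevant abstractions are labelled with their types.

## 3 Examples

**Polymorphic identity.** For distinct type constants $a$ and $b$, we have $pr_r\langle\lambda x{:}a.x,\lambda x{:}b.x\rangle\mapsto\lambda x{:}b.x$. The translation of [1] keeps only the first component of a pair. It sends the two sides to $(\lambda y.\lambda x.x)\,a$ and $(\lambda y.\lambda x.x)\,b$, so this step is not simulated. Definition 2 avoids the problem by testing both components.

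**Two synchronous normal forms.** Let $z:o$, $f:o\to o\to o$ and $p\equiv pr_l\langle z,z\rangle$. The pair $\langle f\,p\,z,\ f\,p\,p\rangle$ has the $\to_\Delta$-reducts $\langle f\,z\,z,\ f\,z\,p\rangle$ and $\langle f\,z\,z,\ f\,p\,z\rangle$. Both are $\to_\Delta$-normal, because their first component is. This is why normalization of *free* reduction is the useful statement.

**Two types for one co-pair.** Let $b:(o\cup o)\to\mathsf{Type}$ and $k:(\Pi y{:}o.b\,(in_l\,y))\cap(\Pi y{:}o.b\,(in_r\,y))$. Rule $\cup E$ types $[pr_l\,k,pr_r\,k]$ with $\rho\equiv b\,x$, and also with $\rho\equiv b\,([\lambda y{:}o.in_l\,y,\lambda y{:}o.in_r\,y]\,x)$. These are distinct free normal forms, so they are not convertible.

## 4 Implementation and Future Work

The Bull checker [13] records a return type in each strong sum and normalizes the components of a pair separately. Theorems 1 and 6 support both choices. Bull also has η-reduction and definitions, which we have not treated. Adding them, and mechanizing the proof, are natural next steps.

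## A Appendix

Nothing here is needed for Theorem 1.

The contraction rules are left-linear and do not overlap, and every combinatory reduction system with these properties is confluent [14]. Hence $\rightsquigarrow$ is confluent on all expressions. Write $\approx$ for the equivalence it generates.

One can read [1] as admitting all expressions, or only those whose pairs and co-pairs have components with identical essences. Theorem 1 holds under both readings, as does what follows.

**Lemma 7 (Conversion).** On admitted expressions, $=_\Delta$ coincides with $\approx$.

*Proof.* Clearly $=_\Delta$ is contained in $\approx$. For the converse, put $P\equiv\lambda u.\lambda v.\langle\hat u,\hat v\rangle$ and $Q\equiv\lambda u.\lambda v.[\hat u,\hat v]$, with arbitrary closed annotations. Under the first reading, take $\hat u\equiv u$ and $\hat v\equiv v$. Under the second, take $\hat u\equiv(\lambda^r w.u)\cdot u$ and $\hat v\equiv(\lambda^r w.v)\cdot u$, which both have essence $u$.

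Obtain $E^\circ$ from $E$ by recursively replacing $\langle A,B\rangle$ by $PA^\circ B^\circ$ and $[A,B]$ by $QA^\circ B^\circ$. This operation commutes with substitution, and its results are admitted. For admitted $E$, induction gives $E^\circ\to_\Delta^*E$; under the second reading, each pair or co-pair is restored by a final synchronous step.

If $E\rightsquigarrow F$, then $E^\circ\to_\Delta^*F^\circ$. Indeed, the image of the redex lies inside no pair or co-pair, and

$$pr_i(PA_lA_r)\to_\Delta^*A_i,\qquad QA_lA_r(in_i\,C)\to_\Delta^*A_i\,C.$$

Thus, for admitted $E\approx F$, we have $E=_\Delta E^\circ=_\Delta F^\circ=_\Delta F$. ∎

*Proof of Theorem 6(1).* Compute free normal forms by Theorem 1 and compare them. This is correct by confluence and Lemma 7. ∎

*Proof of Theorem 6(2).* We use the following standard consequence of λI-definability [15, §9.2 and Corollary 15.1.5]. There is a computable sequence of closed λI-terms $H_n$ such that $H_n$ β-reduces to $\lambda x.x$ if machine $n$ halts, and has no βη-normal form otherwise. Put $M\equiv H_n\,z$. If the machine does not halt, then $M\neq_{\beta\eta}z$.

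Take the signature

$$o:\mathsf{Type},\quad a:o\to\mathsf{Type},\quad c_1:o\to^r(o\to o),\quad c_2:(o\to o)\to^r o,$$

whose relevant constants come from an example in [1]. Define

$$x^*\equiv x,\qquad (PN)^*\equiv(c_1\cdot P^*)\,N^*,\qquad(\lambda x.P)^*\equiv c_2\cdot(\lambda x{:}o.P^*).$$

Then $M^*$ is a free normal form of type $o$, with essence $M$. Let $\kappa\equiv(o\to a\,M^*)\cap(o\to a\,z)$. We claim that

$$z{:}o,\ k{:}\kappa\ \vdash\ pr_l\langle k,[pr_l\,k,pr_r\,k]\rangle:\kappa$$

is derivable exactly when machine $n$ halts.

Suppose that it halts. Induction on $P$ shows that $T_e(P)$ is empty whenever $e$ is empty at a free variable of $P$. By (T3), the inclusion in $(*)$ therefore holds for every λI-redex, without the hypothesis on $Q$. The defining clauses are monotone, so λI-expansion in any position preserves membership in $T_e$. Taking $e(z)=\{o\}$, we obtain $o\in T_e(M)$.

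Lemma 5 now gives $D:o$ with essence $M$. By construction, $D$ is a simply typed term with products whose only free variable is $z{:}o$. Its normal form is therefore $z$. Put

$$\rho\equiv a\,([\lambda y{:}o.M^*,\lambda y{:}o.D]\,x).$$

This is a type when $x:o\cup o$, and its instances at $in_l\,y$ and $in_r\,y$ convert to $a\,M^*$ and $a\,z$. So Conv and $\cup E$ type the co-pair $[pr_l\,k,pr_r\,k]$, and the judgment follows.

Conversely, suppose that the judgment is derivable, and consider the family $\rho$ used to type this co-pair. Conversion acts componentwise on families. Hence $\rho\equiv a\,F$ for a well-typed object $F$ with

$$F[in_l\,y/x]\approx M^*,\qquad F[in_r\,y/x]\approx z.$$

The right sides are normal, so they are reducts of the left sides. The two left sides have the same essence.

Call an object *coherent* if, outside annotations, its pairs, co-pairs and relevant abstractions satisfy their essence conditions up to $=_{\beta\eta}$. Well-typed objects are coherent, and substituting coherent objects preserves coherence. By inspection, a root contraction preserves coherence and preserves the essence up to $=_{\beta\eta}$. By induction on the position of the redex, so does every free step from a coherent object. Therefore $M=_{\beta\eta}z$, and the machine halts. ∎

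*Proof of Theorem 6(3).* In the labelled variant, $\cup E$ and $\to^r I$ have the extra premise that the label, which is the type in their conclusion, is well formed. Labels behave like annotations of injections, and conversion is $\approx$. The proofs of Lemma 4 and of confluence are unchanged, so conversion is decidable on well-formed expressions.

Essence commutes with substitution, and $\approx$ is stable under substitution. Weakening and substitution are therefore admissible, by induction on derivations. A further induction, inverting the formation rules, shows that the type or kind in a derivable judgment is well formed.

Apart from conversion, each constructor has one rule. We compute a type or kind by recursion on the subject, as in [2]:

1. Check its annotations and labels, and compute the types or kinds of its other immediate subexpressions.
2. Check the outer connectives that the rule prescribes, and the convertibility of the families it requires to agree.
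3. Check any essence condition by η-normalization, and return the type or kind in the conclusion.

The labels supply all remaining data. All families compared are well formed, so the procedure terminates, and each successful run yields a derivation.

Conversion preserves outer connectives and acts componentwise. By induction on derivations, the procedure therefore succeeds on every typable subject, with a result convertible to each of its types or kinds. To decide a judgment, check the signature and context declaration by declaration, check the proposed type or kind, and compare it with the computed one. ∎
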